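\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\op}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\renewcommand{\d}{\mathrm d}

\title{Necessary and Sufficient Conditions for Almost Sure Exponential Stability of Regime-Switching Jump Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

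\begin{document}
\maketitle

\begin{abstract}
We give a Lyapunov criterion that is necessary and sufficient for almost sure exponential stability of nonlinear regime-switching jump diffusions, and that yields the exact rate. The noise may be degenerate or heavy tailed, and the switching may depend on the state. Necessity is proved when the system has a linearization with H\"older remainder, the switching is irreducible at the origin, and the jumps are nonsingular. No stability in probability or uniformity is assumed: both follow from pathwise exponential convergence. None of the three hypotheses can be dropped. Without the H\"older condition, no criterion of Lyapunov type is both necessary and sufficient.
\end{abstract}

\section{Introduction}

Regime-switching jump diffusions describe systems that are exposed to small fluctuations, sudden shocks, and changes of environment. When such a system has an equilibrium, one wants to know whether the observed trajectory approaches it exponentially fast, and at what rate.

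The usual answer is a sufficient condition involving a Lyapunov function; see \citet{K} for diffusions, \citet{MY} for Markovian switching, and \citet{AS} for L\'evy noise. \citet[Theorem 3.1]{CWZZ} combine L\'evy jumps with state-dependent switching, and bound the pathwise exponent in terms of five global inequalities for such a function. Later sufficient conditions cover countably many regimes \citep{NY}, linearizable coupled jump diffusions \citep{NNNY}, and symmetric stable noise of index in $(1,2)$ \citep{ZLS}. The converse theorems of \citet[Chapter 5]{K} and \citet{YY} start from a moment bound that is uniform in the initial point. For linear diffusions, almost sure exponential stability implies such a bound for small moments \citep[Chapter 6]{K}. For nonlinear systems it is only a statement about the tail of each path, and in general it does not even imply stability in probability.

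This paper turns the criterion of \citet{CWZZ} into a characterization. We require exponential decrease of the Lyapunov function only near the origin, and we allow jumps that have only a small moment or that land at the origin. Theorem \ref{thm-general} shows that this is sufficient for all Lipschitz systems, and gives a converse in terms of a uniform exponent. Our main result, Theorem \ref{thm-main}, shows that under Assumption \ref{ass-lin} the criterion is \emph{equivalent} to almost sure exponential stability. Moreover, three numbers coincide: the best bound obtainable from Lyapunov functions, the top exponent of the linearization, and $\lim t^{-1}\log|X(t)|$ for almost every initial point. \citet[Proposition 4.1]{CWZZ} have a necessary and sufficient condition only for scalar linear systems with Markovian switching. Our theorem also covers stable noise of every index, a case they propose for future work.

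One would like a characterization under the Lipschitz condition alone. Theorem \ref{thm-no} shows that none of Lyapunov type exists, even for systems that are strictly differentiable at the origin. We also find that Theorem 3.1 of \citet{CWZZ} is false as stated (Example \ref{ex-false}). Remark \ref{rem-compare} supplies an additional hypothesis under which it holds, and under which its stability assertion is a special case of ours.

The main step is to show that almost no trajectory decays faster than the linearization permits. For smooth flows this is the picture given by the stable manifold theorem of \citet{R}. Here there need not be a flow, and the linearization may be singular. We use instead a two-point estimate and the subadditive theorem of \citet{GK}, which refines a result of \citet{KM}.

Section \ref{sec-form} formulates the problem. Section \ref{sec-general} treats Lipschitz systems. Section \ref{sec-lin} contains the main theorem, its sharpness, and examples, and Section \ref{sec-concl} concludes. The longer proofs are in Appendix \ref{app}.

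We write $\R^n_0=\R^n\setminus\{0\}$, $A^\top$ for the transpose, and $\|A\|$ for the operator norm. The letter $K$ denotes a constant that may change from line to line, and $\log0=-\infty$.

\section{Formulation}\label{sec-form}

Let $\M=\{1,\dots,m\}$, $E=\R^n\times\M$, and $E_0=\R^n_0\times\M$. Let $W$ be a multidimensional Brownian motion. Let $N$ be an independent Poisson random measure with $\sigma$-finite intensity $\d t\,\nu(\d z)$, and let $\tilde N$ be its compensated version. The mark space is a disjoint union $Z=Z_0\cup Z_1$ with $\nu(Z_1)<\infty$. Writing $\Xi=(X,\al)$, we consider
\begin{equation}\label{sde}
\begin{aligned}
\d X(t)={}&b(\Xi(t))\d t+\sigma(\Xi(t))\d W(t)\\
&+\int_{Z_0}\gamma(\Xi(t-),z)\tilde N(\d t,\d z)+\int_{Z_1}\gamma(\Xi(t-),z)N(\d t,\d z),
\end{aligned}
\end{equation}
where $\al$ switches from $i$ to $j\ne i$ at rate $q_{ij}(X(t-))$. The rate matrix is $Q(x)$ and the initial point is $\xi=(x,i)$.

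Fix $p_0\in(0,1]$. With $\Delta b=b(x,i)-b(y,i)$, and likewise for $\sigma$ and $\gamma$, put
\[
[b,\sigma,\gamma]_r=\sup_{\substack{i\in\M,\ x\ne y\\ |x|,|y|\le r}}
\left\{\frac{|\Delta b|^2+|\Delta\sigma|^2+\int_{Z_0}|\Delta\gamma|^2\d\nu}{|x-y|^2}
+\frac{\int_{Z_1}|\Delta\gamma|^{p_0}\d\nu}{|x-y|^{p_0}}\right\}.
\]
The following assumption is in force throughout.

\begin{assumption}\label{ass-lip}
The coefficients $b,\sigma,\gamma$ are measurable and vanish at $x=0$, and $[b,\sigma,\gamma]_\infty\le\kappa$ for some $\kappa>0$. The rates $q_{ij}$, $j\ne i$, are continuous and bounded by $\kappa$.
\end{assumption}

The equations of \citet{CWZZ} correspond to $Z_1=\emptyset$.

We construct all solutions from the same noise. Let $N_1$ be a further independent Poisson measure on $\R_+\times\M\times[0,\kappa]$ with unit intensity. At an atom $(t,j,u)$ with $j\neq\al(t-)$, the regime moves to $j$ if $u<q_{\al(t-)j}(X(t-))$. The atoms of $N_1$, together with those of $N$ in $Z_1$, form a Poisson \emph{clock} of rate $\beta=m\kappa+\nu(Z_1)$. Between its rings, $X$ follows the \emph{frozen equation}, which is \eqref{sde} with a fixed regime and without the last integral. We denote solutions of the frozen equation by $Y$. Interlacing gives a unique global solution of \eqref{sde}, which is strong Markov.

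Let $P_t$ and $S_t$ be the semigroups of $\Xi$ and $(Y,i)$, and let $\Pi$ be the transition kernel at a ring. Then
\begin{equation}\label{ring}
P_t=e^{-\beta t}S_t+\int_0^t\beta e^{-\beta s}S_s\Pi P_{t-s}\,\d s.
\end{equation}
The generator is $\op=\op_0+\beta(\Pi-I)$, where $\op_0$ is that of the frozen equation. Explicitly,
\begin{align*}
\op f(x,i)={}&Df\cdot b+\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2f)+\sum_{j\ne i}q_{ij}(x)[f(x,j)-f(x,i)]\\
&+\int_Z[f(x+\gamma,i)-f(x,i)-1_{Z_0}Df\cdot\gamma]\,\nu(\d z).
\end{align*}
If $f\ge0$ is $C^2$ on $E_0$, then $\op f$ is defined on $E_0$ with values in $(-\infty,\infty]$.

\begin{defn}
Put $\chi=\limsup_{t\to\infty}t^{-1}\log|X(t)|$. Let $\Lambda$ be the least element of $[-\infty,\infty]$ such that $\chi\le\Lambda$ a.s.\ for every initial point. The origin is \emph{almost surely exponentially stable} if $\Lambda<0$. It is \emph{stable in probability} if $\sup_t|X(t)|\to0$ in probability as $x\to0$.
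\end{defn}

We shall also use the recurrence condition
\begin{equation}\tag{R}\label{R}
\inf_{t\ge0}|X(t)|=0\quad\text{a.s., for every initial point.}
\end{equation}
Let $\CC$ be the set of continuous functions $F$ on $E$ with $|F|\le K(1+|x|^{p_0/2})$ for some $K$.

\begin{lem}\label{lem-basic}
\begin{itemize}
\item[(a)] Let $\Theta$ be a vector process with $\Theta(0)$ deterministic and with a differential of the form \eqref{sde}, whose predictable coefficients satisfy
\[
|b_t|^2+|\sigma_t|^2+\int_{Z_0}|\gamma_t|^2\d\nu\le\kappa_1|\Theta(t-)|^2,\qquad
\int_{Z_1}|\gamma_t|^{p_0}\d\nu\le\kappa_1|\Theta(t-)|^{p_0}.
\]
Then $e^{-Kt}|\Theta(t)|^{p_0}$ is a supermartingale for some $K=K(\kappa_1)$. In particular, $X$ stays at $0$ once it or its left limit reaches $0$.
\item[(b)] If $\xi_k\to\xi$, then $\Xi^{\xi_k}\to\Xi^\xi$ in probability, uniformly on bounded time intervals. For $F\in\CC$, the functions $(t,\xi)\mapsto P_tF(\xi)$ and $\Pi F$ are continuous.
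\item[(c)] There is $t_0>0$ such that $\P_\xi\{|X(t)|\ge|x|/2\}\ge1/2$ for all $\xi$ and all $t\le t_0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Apply It\^o's formula to $f(\Theta)$, where $f(\theta)=(\e+|\theta|^2)^{p_0/2}$. By concavity of $s^{p_0/2}$, the terms not involving $Z_1$ contribute a drift of at most
\[
\tfrac{p_0}2(\e+|\Theta|^2)^{p_0/2-1}\Big(2\Theta\cdot b_t+|\sigma_t|^2+\int_{Z_0}|\gamma_t|^2\d\nu\Big)\le Kf(\Theta).
\]
On $Z_1$ use $f(\theta+\gamma)\le f(\theta)+|\gamma|^{p_0}$. Now let $\e\downarrow0$.

(b) Part (a) applies to $X^{\xi_k}-X^\xi$, stopped when the regimes first differ. Until then the regimes separate at rate at most $K|Q(X^{\xi_k})-Q(X^\xi)|$. The maximal inequality and bounded convergence give the first assertion. The second follows because the $p_0$th moments provide uniform integrability.

(c) The clock is silent up to time $t$ with probability $e^{-\beta t}$, and $\E|Y(t)-x|^2\le Kt|x|^2$ for $t\le1$.
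\end{proof}

\section{Stability of Lipschitz Systems}\label{sec-general}

\subsection{A Lyapunov Criterion and a First Converse}

\begin{defn}\label{def-V}
A continuous function $V:E\to[0,\infty)$ that is $C^2$ on $E_0$ is a \emph{Lyapunov function with rate $\delta>0$} if, for some $p,r,c_1>0$,
\begin{itemize}
\item[(i)] $V(x,i)=0$ exactly when $x=0$, and $V\to\infty$ as $|x|\to\infty$;
\item[(ii)] $\op V$ has a negative supremum on each compact subset of $E_0$;
\item[(iii)] $V\ge c_1|x|^p$ and $\op V\le-p\delta V$ for $0<|x|\le r$.
\end{itemize}
It is \emph{regular} if, in addition, it is $C^\infty$ on $E_0$ and $V\le c_2|x|^p$ for $|x|\le r$ and some $c_2$.
\end{defn}

Define the \emph{uniform exponent} by
\[
\Lambda_u=\inf\Big\{a\in\R:\ \lim_{k\to\infty}\ \limsup_{x\to0}\ \max_i\P_{x,i}\{|X(k)|>e^{ak}|x|\}=0\Big\},
\]
where $k$ runs through the integers.

\begin{thm}\label{thm-general}
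\begin{itemize}
\item[(a)] If there is a Lyapunov function with rate $\delta$, then the origin is stable in probability and $\Lambda\le-\delta$.
\item[(b)] A regular Lyapunov function exists if and only if \eqref{R} holds and $\Lambda_u<0$. In that case the supremum of the rates of regular Lyapunov functions is $-\Lambda_u$.
\end{itemize}
\end{thm}

Part (a) is the classical supermartingale argument of \citet[Chapter 5]{K}. Part (b) is proved in Appendix \ref{app}.

\begin{proof}[Proof of (a)]
Let $\tau$ be the exit time from $\{|x|<r\}$, let $\zeta_\e$ be the hitting time of $\{|x|\le\e\}$, and put $v(\rho)=\inf_{|x|\ge\rho}V>0$. By It\^o's formula and (iii), $e^{p\delta t}V(\Xi(t))$ stopped at $\tau\wedge\zeta_\e$ is a nonnegative supermartingale. Apply the maximal inequality and let $\e\downarrow0$, recalling that $X$ vanishes from time $\lim\zeta_\e$ on. Since $V(\Xi(\tau))\ge v(r)$ when $\tau<\infty$, we obtain
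\begin{equation}\label{maximal}
\P_\xi\Big\{\sup_{t\ge0}e^{p\delta t}V(\Xi(t))>a\Big\}\le\frac{V(\xi)}a,\qquad0<a<v(r).
\end{equation}
Outside this event, $|X(t)|<r$ and $c_1|X(t)|^p\le ae^{-p\delta t}$ for all $t$. Hence the origin is stable in probability, and $\P_\xi\{\chi\le-\delta\}\to1$ as $x\to0$.

By (ii) and Dynkin's formula, $X$ leaves $\{\e<|x|<R\}$ in finite mean time. It leaves outwards with probability at most $V(\xi)/v(R)$, which tends to $0$ as $R\to\infty$. Thus $\zeta_\e<\infty$ a.s. The strong Markov property at $\zeta_\e$, with $\e\downarrow0$, gives $\chi\le-\delta$ a.s.
\end{proof}

\subsection{Comparison with the Earlier Criterion}

Put $\psi_0(\rho)=\rho-1-\log\rho$, $\rho_z=V(x+\gamma(x,i,z),i)/V(x,i)$, and $\rho_j=V(x,j)/V(x,i)$. The hypotheses of \citet[Theorem 3.1]{CWZZ} on a function $V\in C^2(E)$ are that, on $E_0$,
\begin{equation}\label{old}
\begin{gathered}
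V\ge c_1(i)|x|^p,\qquad\op V\le c_2(i)V,\qquad|\sigma^\top DV|^2\ge c_3(i)V^2,\\
\int\psi_0(\rho_z)\nu(\d z)\ge c_4(i),\qquad\sum_{j\ne i}q_{ij}(x)\psi_0(\rho_j)\ge c_5(i),
\end{gathered}
\end{equation}
with $c_1>0$ and $c_3,c_4,c_5\ge0$. The stated conclusion is $\Lambda\le\max_ic(i)/p$, where $c=c_2-c_3/2-c_4-c_5$.

\begin{rem}\label{rem-compare}
Under the standing assumptions of that paper, solutions do not reach $0$. The conclusion is then correct if, in addition, all the ratios $\rho_z$ and $\rho_j$ are at least some constant $\varrho\in(0,1]$.

Indeed, for $0<\theta<1$ put $\psi_\theta(\rho)=\rho-1-(\rho^\theta-1)/\theta$. Then
\[
\frac{\op V^\theta}{\theta V^\theta}=\frac{\op V}V-\frac{(1-\theta)|\sigma^\top DV|^2}{2V^2}-\int\psi_\theta(\rho_z)\nu(\d z)-\sum_{j\ne i}q_{ij}\psi_\theta(\rho_j).
\]
Both $\psi_\theta$ and $\psi_0$ vanish at $1$ together with their derivatives, and $\psi_\theta''=(1-\theta)\rho^\theta\psi_0''$. So $\psi_\theta\ge(1-\theta)\varrho^\theta\psi_0$ on $[\varrho,\infty)$, and $\op V^\theta\le\theta(c(i)+o(1))V^\theta$ uniformly as $\theta\downarrow0$. Supermartingale convergence gives $\Lambda\le\max c/p$.

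If $\max c<0$, then $V(\Xi(t))\to0$, and the bound on $\rho_j$ forces $V(0,\cdot)=0$. Thus $V^\theta$ satisfies Definition \ref{def-V}, with a rate tending to $-\max c/p$. If $Q$ is constant and irreducible with invariant law $\pi$, solve $Q\varphi=\pi\cdot c-c$ and use $(1+\theta\varphi_i)V^\theta$. This replaces $\max c$ by $\pi\cdot c$, as in Corollary 3.3 of that paper.
\end{rem}

\section{Stability of Linearizable Systems}\label{sec-lin}

\subsection{Necessary and Sufficient Conditions}

A map is \emph{nonsingular} if preimages of Lebesgue null sets are null.

\begin{assumption}\label{ass-lin}
\begin{itemize}
\item[(H1)] There are $\eta\in(0,1]$ and coefficients $\bar b,\bar\sigma,\bar\gamma$, linear in $x$, such that
\[
[b-\bar b,\sigma-\bar\sigma,\gamma-\bar\gamma]_r+\sup_{|x|\le r}|Q(x)-Q(0)|\le Kr^\eta,\qquad0<r\le1.
\]
\item[(H2)] $Q(0)$ is irreducible.
\item[(H3)] For $z\in Z_0$, the maps $\gamma(\cdot,i,z)$ are Lipschitz with constant $1/2$. For $\nu$-a.e.\ $z\in Z_1$, the maps $x\mapsto x+\gamma(x,i,z)$ are nonsingular.
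\end{itemize}
\end{assumption}

The constant $1/2$ is a normalization: a set of marks of finite measure can be moved from $Z_0$ to $Z_1$ by adjusting the drift.

Let $\bar\al$ be the Markov chain with generator $Q(0)$ driven by $N_1$. Let $\Phi(t)$ be the fundamental matrix of \eqref{sde} with coefficients $\bar b,\bar\sigma,\bar\gamma$ and regime $\bar\al$. Write $A_k$ for the solution matrix from time $k$ to time $k+1$, so that $\Phi(k)=A_{k-1}\cdots A_0$. If $\bar\al(0)$ has the invariant law $\pi$, then $(A_k)$ is stationary and ergodic, and $\E\log^+\|A_0\|<\infty$ by Lemma \ref{lem-basic}. Kingman's theorem gives a constant
\[
\lambda=\lim_{k\to\infty}k^{-1}\log\|\Phi(k)\|\in[-\infty,\infty)\quad\text{a.s.}
\]
Since all $\pi_i>0$, almost sure statements about $(A_k)$ also hold for each fixed initial regime.

\begin{thm}\label{thm-main}
Under Assumptions \ref{ass-lip} and \ref{ass-lin}, the following are equivalent.
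\begin{itemize}
\item[(a)] The origin is almost surely exponentially stable.
\item[(b)] \eqref{R} holds, and $\P_\xi\{\chi<0\}>0$ on a set of $\xi$ of positive Lebesgue measure.
\item[(c)] \eqref{R} holds and $\lambda<0$.
\item[(d)] There is a regular Lyapunov function.
\item[(e)] There is a Lyapunov function.
\end{itemize}
In that case the origin is stable in probability, and
\begin{equation}\label{exact}
\Lambda=\Lambda_u=\lambda=-\sup\{\delta:\text{ there is a Lyapunov function with rate }\delta\}.
\end{equation}
The supremum is unchanged if it is restricted to regular functions. Moreover, for every $i$ and Lebesgue almost every $x$,
\[
\lim_{t\to\infty}\frac1t\log|X(t)|=\lambda\quad\P_{x,i}\text{-a.s.}
\]
\end{thm}

The proof uses three lemmas, which are proved in Appendix \ref{app}.

\begin{lem}\label{lem-step}
Assume {\rm(H1)} and put $\eta_1=p_0\eta/8$. If $|x|,|y|\le r\le1$ and $\bar\al(0)=i$, then outside an event of probability at most $Kr^{\eta_1}$ we have $\al^{x,i}=\al^{y,i}=\bar\al$ on $[0,1]$ and
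\[
|X^{x,i}(1)-X^{y,i}(1)-A_0(x-y)|\le r^{\eta_1}|x-y|.
\]
\end{lem}

\begin{lem}\label{lem-adjoint}
Suppose $\lambda>-\infty$, and let $\varsigma>0$. Almost surely there are $\e_*>0$, a coordinate vector $e_l$, and vectors $w_k$ with $\limsup k^{-1}\log|w_k|\le-\lambda$, with the following property. For every sequence in $\R^n$ satisfying
\begin{equation}\label{pseudo}
|z_{k+1}-A_kz_k|\le\e_*e^{-\varsigma k}|z_k|,\qquad k\ge0,
\end{equation}
the limit of $w_k\cdot z_k$ exists. It is nonzero if $z_0$ is a nonzero multiple of $e_l$.
\end{lem}

\begin{lem}\label{lem-null}
Assume {\rm(H3)}. If $\Gamma\subset E$ is a null Borel set, then $P_t1_\Gamma=0$ almost everywhere, for each $t$.
\end{lem}

\begin{prop}\label{prop-lower}
Under Assumption \ref{ass-lin}, for almost every $\xi$,
\[
\P_\xi\Big\{\chi<0\ \text{ and }\ \liminf_{t\to\infty}t^{-1}\log|X(t)|<\lambda\Big\}=0.
\]
\end{prop}

\begin{proof}
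We may assume $\lambda>-\infty$. Fix $\delta>0$. With $k$ running through the integers, define for $0<\e<1$
\begin{gather*}
B=\Big\{\liminf_{k\to\infty}k^{-1}\log|X(k)|<\lambda\Big\},\qquad
B_\e=B\cap\{|X(k)|\le\e e^{-\delta k}\text{ for all }k\ge0\},\\
\Gamma_\e=\{\xi:\P_\xi(B_\e)\ge1-\e\}.
\end{gather*}

\emph{Step 1: $\Gamma_\e$ is null for some $\e$.} Suppose not. These sets increase with $\e$, so there is one regime $i$ in which all of them have positive measure. By Steinhaus' theorem, the difference set of a set of positive measure contains a neighborhood of $0$. Hence, for each $\e$ and each $l=1,\dots,n$, there are points $(x_l,i),(y_l,i)\in\Gamma_\e$ such that $x_l-y_l$ is a nonzero multiple of $e_l$.

Run these $2n$ solutions, and the zero solution, with the same noise. At time $k$, on the event that all regimes equal $\bar\al(k)$ and all solutions have norm at most $r=\e e^{-\delta k}$, apply Lemma \ref{lem-step} and the Markov property. Sum the failure probabilities over $k$. We find that, with probability at least $1-2n\e-K\e^{\eta_1}$, all $2n$ paths belong to $B_\e$ and the $3n$ sequences
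\[
X^{x_l,i}(k),\qquad X^{y_l,i}(k),\qquad X^{x_l,i}(k)-X^{y_l,i}(k)
\]
satisfy \eqref{pseudo} with $\varsigma=\eta_1\delta$ and with $\e^{\eta_1}$ in place of $\e_*$.

Let $\e\downarrow0$ along a sequence. Almost surely, infinitely many of these events occur. We can therefore choose an outcome at which Lemma \ref{lem-adjoint} holds and one of the events occurs with $\e^{\eta_1}\le\e_*$. Take the index $l$ given by that lemma. The sequence $w_k\cdot X^{x_l,i}(k)$ converges. Its limit is zero, because the definition of $B$ and the bound on $w_k$ make it tend to zero along a subsequence. The same holds for $y_l$. But the difference of the two sequences has a nonzero limit, a contradiction.

\emph{Step 2: integer times.} Fix $\e$ such that $\Gamma_\e$ is null. Suppose $\P_\xi(B\cap\{\chi<-\delta\})>0$. Then for some constant $C$ the event
\[
B'=B\cap\{|X(k)|\le Ce^{-\delta k}\text{ for all }k\}
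\]
has positive probability. Once $Ce^{-\delta k}\le\e$, the Markov property gives $\P_{\Xi(k)}(B_\e)\ge\P_\xi(B'\mid\mathcal F_k)$, where $(\mathcal F_t)$ is the filtration of the noise. The right side tends to $1_{B'}$ a.s. Hence $P_k1_{\Gamma_\e}(\xi)>0$ for some $k$. By Lemma \ref{lem-null}, such $\xi$ form a null set. Taking $\delta=1,1/2,1/3,\dots$, we get $\P_\xi(B\cap\{\chi<0\})=0$ for almost every $\xi$.

\emph{Step 3: all times.} Let $a<a'<\lambda$ be rational. By optional stopping in Lemma \ref{lem-basic}(a),
\[
\P_\xi\Big\{\inf_{k\le t\le k+1}|X(t)|<e^{ak},\ |X(k+1)|>e^{a'k}\Big\}\le Ke^{-p_0(a'-a)k}.
\]
By the Borel--Cantelli lemma, $\liminf t^{-1}\log|X(t)|<\lambda$ implies $B$, up to a null event.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Iterating Lemma \ref{lem-step} with $y=0$ shows that, for fixed $k$, $(X(k)-\Phi(k)x)/|x|\to0$ in probability as $x\to0$. For $a>\lambda$ it follows that
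\[
\limsup_{x\to0}\P_{x,i}\{|X(k)|>e^{ak}|x|\}\le\P_i\{\|\Phi(k)\|\ge e^{ak}/2\}\longrightarrow0\qquad(k\to\infty).
\]
Thus $\Lambda_u\le\lambda$.

Clearly (a) implies (b), and (b) implies (c) by Proposition \ref{prop-lower}. Since $\Lambda_u\le\lambda$, Theorem \ref{thm-general}(b) shows that (c) implies (d). Finally (d) implies (e), which gives (a) and stability in probability by Theorem \ref{thm-general}(a).

Suppose these conditions hold. Let $\delta_*$ be the supremum in \eqref{exact}, and let $\delta_{\rm reg}$ be the supremum over regular functions. Proposition \ref{prop-lower} and Theorem \ref{thm-general} give
\[
\lambda\le\Lambda\le-\delta_*\le-\delta_{\rm reg}=\Lambda_u\le\lambda.
\]
The last assertion follows from $\chi\le\lambda<0$ and Proposition \ref{prop-lower}.
\end{proof}

\begin{rem}
For a linear system with constant $Q$, the inequality $\|\Phi(k)\|\le\sum_l|X^{e_l,i}(k)|$ gives $\Lambda_u\le\Lambda$ directly. By Theorem \ref{thm-general}, (a), (d) and (e) are then equivalent, and the supremum of the rates is $-\Lambda$, without (H2) or (H3).
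\end{rem}

\subsection{Sharpness of the Smoothness Assumption}

Call a condition a \emph{criterion of Lyapunov type} if it has the form
\[
\text{there is }V\in\mathcal V\text{ such that }(\text{coefficients},V)\in\mathcal B,
\]
where $\mathcal V$ is a Polish space and $\mathcal B$ is a Borel set. Below, the mark space is countable, and the coefficients carry the $C^\infty(\R^2_0)$ topology for each mark. This form allows countably many auxiliary constants and continuous or $C^2$ functions, which may depend on time, subject to pointwise inequalities between continuous expressions.

\begin{thm}\label{thm-no}
No criterion of Lyapunov type is necessary and sufficient for almost sure exponential stability in either of the following classes of planar systems with one regime:
\begin{itemize}
\item[(a)] equations $\dot x=b(x)$ with $b$ globally Lipschitz, smooth on $\R^2_0$, and $b(0)=0$;
\item[(b)] pure jump systems, with a suitable fixed finite measure $\nu$ on $\N$, whose jump maps are smooth diffeomorphisms and which satisfy Assumptions \ref{ass-lip} and \ref{ass-lin} with $Kr^\eta$ replaced by $o(1)$.
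\end{itemize}
\end{thm}

The systems in (a), repeated in several identical regimes, satisfy all the standing assumptions of \citet{CWZZ}. The proof is in Appendix \ref{app}.

\subsection{Examples}

\begin{example}[Stable noise]
Let $\gamma(x,i,z)=g(x,i)z$, where $\nu$ is an absolutely continuous L\'evy measure on a Euclidean space with $\int_{|z|>1}|z|^{p_0}\d\nu<\infty$. This includes isotropic stable noise of every index in $(0,2)$. Suppose that $b,\sigma,g$ are Lipschitz, vanish at $0$, and have H\"older continuous derivatives near $0$. Suppose that $Q$ is bounded, continuous, and H\"older at $0$, with $Q(0)$ irreducible.

Take $Z_0$ to be a small ball. Only nonsingularity needs checking. For almost every $x$, the Jacobian determinant of $x\mapsto x+g(x,i)z$ is a polynomial in $z$ that equals $1$ at $z=0$. By Fubini's theorem, for almost every $z$ it is nonzero for almost every $x$. The area formula then gives nonsingularity, so Theorem \ref{thm-main} applies.

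For $n=1$, It\^o's formula evaluates $\lambda=\E_\pi\log|A_0|$ as
\[
\lambda=\sum_i\pi_i\Big[b_x(0,i)-\tfrac12|\sigma_x(0,i)|^2+\int\big(\log|1+g_x(0,i)z|-1_{Z_0}g_x(0,i)z\big)\nu(\d z)\Big].
\]
\end{example}

\begin{example}[The conditions \eqref{old} are not necessary]
Consider
\[
\d X=\Big(\frac12-\frac1{1+X^2}\Big)X\,\d t+X\,\d W.
\]
Here $\lambda=-1$, and $U=\log|X|$ solves $\d U=-(1+e^{2U})^{-1}\d t+\d W$. The scale and speed densities of $U$ lie between positive constants on $[0,\infty)$. So \eqref{R} holds, but the mean passage time of $U$ from $1$ to $0$ is infinite. Theorem \ref{thm-main} provides Lyapunov functions of every rate $\delta<1$. On the other hand, \eqref{old} with $\max c<0$ would give $\op\log V\le\max c$, with $\log V$ bounded below on $\{|x|\ge1\}$. That would make the mean passage time finite.
\end{example}

\begin{example}[The conditions \eqref{old} alone are not sufficient]\label{ex-false}
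Let $n=1$, $m=2$, $\sigma=\gamma=0$, and $s=-\log|x|$. Put $b(x,1)=-x\sin^2(\pi s)$ and $b(x,2)=-x$. Thus $\dot s=\sin^2(\pi s)$ in regime $1$, and $\dot s=1$ in regime $2$. Choose a smooth function $h(s)$, tending to $\infty$ as $s\to\infty$, such that
\[
2\le h\le2+s^+,\qquad h'\ge-1,\qquad|h'|+|h''|\le K(1+s^+),
\]
and such that, for $k\ge2$,
\[
h=2+\log k\ \text{ on }[4^k-1,4^k-\tfrac12],\qquad h=4^k/2\ \text{ on }[4^k-\tfrac14,4^k].
\]
Set $q_{12}=1/h$ and $q_{21}=e^{-h}$. The value of $Q(0)$ is immaterial; the choice $Q(0)=0$ makes the rates continuous.

The functions $V(x,1)=|x|^3+x^4$ and $V(x,2)=e^{-h}V(x,1)$ are $C^2$ on $\R$ and are at least $e^{-2}x^4$. In regime $1$,
\[
\op V\le0,\qquad q_{12}\psi_0(e^{-h})\ge(h-1)/h\ge1/2.
\]
In regime $2$,
\[
\op V/V\le-3-h'+(1-e^{-h})\le-1.
\]
So \eqref{old} holds with $p=4$, $c(1)=-1/2$ and $c(2)=-1$, and the asserted bound is $\Lambda\le-1/8$.

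In fact $\chi=0$ a.s. The process $s(t)$ increases to $\infty$ and reaches each large integer in regime $2$. From level $4^k-1$, with conditional probability at least $1/(Kk)$, it switches in $[4^k-\frac34,4^k-\frac12]$ and remains in regime $1$ up to level $4^k-\frac14$. It then stays below $4^k$ for an exponential time with mean $4^k/2$. For each $L$, this time exceeds $L4^k$ with probability $e^{-2L}$. By the conditional Borel--Cantelli lemma this happens for infinitely many $k$. Hence $\liminf s(t)/t\le1/L$ for every $L$.

The gap in the proof in \citet{CWZZ} is that a Borel--Cantelli threshold depends on a parameter $\theta$, which is then sent to zero at a fixed time.
\end{example}

\begin{example}[(H2) and (H3) are needed]
Let $n=1$ and $\sigma=0$. First take $\gamma=0$, $b(x,1)=x$, $b(x,2)=-x$, $q_{12}(x)=x^2/(1+x^2)$, and $q_{21}=0$. Every nonzero solution eventually enters regime $2$, so $\Lambda=-1$. Only (H2) fails.

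Next take one regime, $b(x)=x$, and jumps $x\mapsto x\omega(x)$ at rate one. Here $\omega$ is a smooth cutoff equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Every solution is eventually sent to $0$, so $\Lambda=-\infty$. Only (H3) fails.

In both cases, arbitrarily small solutions reach $|x|=1$ with probability bounded below. By Theorem \ref{thm-general}(a), there is no Lyapunov function.
\end{example}

\section{Conclusions and Further Remarks}\label{sec-concl}

Under Assumption \ref{ass-lin}, Lyapunov functions decide almost sure exponential stability and determine its exact rate. For general Lipschitz systems, regular Lyapunov functions characterize a uniform version of this property, while the property itself has no characterization of Lyapunov type.

We have not found the weakest modulus that can replace $r^\eta$ in (H1); Theorem \ref{thm-no} shows only that some restriction is needed. We have also kept the regime space finite, so the question of \citet{CWZZ} about countably many regimes is not addressed.

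\appendix
\section{Technical Proofs}\label{app}

For $F\in\CC$, put $\A F=\limsup_{t\downarrow0}(P_tF-F)/t$, pointwise. The following smoothing lemma combines inf-convolution, as in \citet{LL}, with a shift-and-mollify argument in the spirit of \citet{Kr}. The local approximations are joined by the gluing method of \citet{Ri}.

\begin{lem}\label{lem-smooth}
Let $0\le F\in\CC$. Let $G$ and $h$ be continuous on $E_0$, with $\A F\le G$ and $0<h\le F$ there. Then there is a function $V$ on $E$ that equals $F$ at $x=0$, is $C^\infty$ on $E_0$, and satisfies $F-h\le V\le F$ and $\op V\le G+h$ on $E_0$.
\end{lem}

\begin{proof}
\emph{Step 1: approximation on a compact set $C\subset E_0$.} Note that $\Pi$ preserves locally uniform convergence under a common bound $K(1+|x|^{p_0/2})$. Hence \eqref{ring} and Lemma \ref{lem-basic}(b) give
\[
\limsup_{t\downarrow0}(S_tF-F)/t\le G_0:=G-\beta(\Pi-I)F,
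\]
and $G_0$ is continuous on $E_0$. Suppress the regime from the notation and define
\[
F_\e(x)=\min_{\bar x}\{F(\bar x)+\e^{-2}|x-\bar x|^2\}.
\]
A minimizer satisfies $\e^{-2}|x-\bar x|^2\le F(x)-F(\bar x)$. This shows first that $\bar x\to x$, and then that $\e^{-2}|x-\bar x|^2\to0$ and $F_\e\to F$, all locally uniformly. Also $0\le F_\e\le F$.

Let $x\in C$ and $|y|\le\e^2$, and let $\bar x$ be a minimizer for $F_\e(x-y)$. For small $\e$ we have $\bar x\neq0$. The inequality
\[
F_\e(Y^x(t)-y)\le F(Y^{\bar x}(t))+\e^{-2}|Y^x(t)-Y^{\bar x}(t)-y|^2
\]
is an equality at $t=0$. It\^o's formula for the square and the Lipschitz condition give
\begin{align*}
\limsup_{t\downarrow0}\frac{\E F_\e(Y^x(t)-y)-F_\e(x-y)}t
&\le G_0(\bar x)+K\e^{-2}\big(|x-\bar x-y|^2+|y|^2\big)\\
&=G_0(x)+o(1),
\end{align*}
uniformly in $x$ and $y$ as $\e\downarrow0$. Using $\bar x$ instead of $Y^{\bar x}(t)$ as the competitor shows that, for fixed $\e$, the quotients are bounded above uniformly in $y$ and $t\le1$.

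Let $f_\e$ be the average of $F_\e(\cdot-y)$ against a smooth probability density supported in $\{|y|\le\e^2\}$. It is smooth and of sublinear growth, so $\op_0f_\e=\lim_{t\downarrow0}(S_tf_\e-f_\e)/t$ pointwise. Fatou's lemma gives $\op_0f_\e\le G_0+o(1)$ on $C$. Since $\Pi f_\e\to\Pi F$ uniformly on $C$, we get $\op f_\e\le G+o(1)$ there.

Using a fixed cutoff, replace $f_\e$ outside a large ball by a smooth function within $\e$ of $F$. The change vanishes near $C$, tends to zero locally uniformly, and is bounded by $K(1+|x|^{p_0/2})$. It therefore alters $\op f_\e$ on $C$ by $o(1)$. Thus for every $\epsilon>0$ there is a smooth $f$ with $|f-F|\le\epsilon$ on $E$ and $\op f\le G+\epsilon$ on $C$.

\emph{Step 2: gluing.} For $j\in\mathbb Z$ let $O_j=\{2^{j-1}<|x|<2^{j+2}\}\times\M$. Choose $\omega_j\in C_c^\infty(O_j)$ with values in $[0,1]$ and equal to $1$ for $2^j\le|x|\le2^{j+1}$. Choose $\epsilon_j>0$ with
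\[
\epsilon_j\Big(4+5\sup_{O_j}|\op\omega_j|\Big)\le\inf_{O_j}h,
\]
and take $f_j$ from Step 1 for $\overline{O_j}$ and $\epsilon_j$. Let $U_j$ be independent random variables with a smooth density supported in $[0,1]$. Define
\[
g_j=f_j+\epsilon_j(2-5\omega_j+U_j),\qquad V=\E\inf_jg_j\ \text{ on }E_0,
\]
and put $V=F$ at $x=0$.

We have $g_j>F$ off $O_j$, $g_j<F$ where $\omega_j=1$, and $g_j\ge F-4\epsilon_j$ everywhere. So the infimum at $\xi\in E_0$ is attained only at indices with $\xi\in O_j$, and $F-h\le V\le F$. Locally, $V$ is a mollified minimum of finitely many smooth functions, and so it is smooth.

Fix $\xi\in E_0$, and let $J$ be the random minimizing index at $\xi$. The function $H=\E g_J$ satisfies $H\ge V$ on $E$, with equality at $\xi$. Hence $\op V(\xi)\le\op H(\xi)$. Up to a constant, $H$ is a convex combination of the functions $f_j-5\epsilon_j\omega_j$ with $\xi\in O_j$. Therefore $\op H(\xi)\le G(\xi)+h(\xi)$.
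\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}(b)]
Let $V$ be regular with rate $\delta$. Part (a) gives \eqref{R}. Taking $a=c_1M^p|x|^p$ in \eqref{maximal} gives
\[
\limsup_{x\to0}\P_{x,i}\Big\{\sup_te^{\delta t}|X(t)|>M|x|\Big\}\le\frac{c_2}{c_1M^p}.
\]
With $M=e^{\theta k}$ and $\theta>0$ arbitrary, this yields $\Lambda_u\le-\delta$.

Conversely, assume \eqref{R} and $\Lambda_u<-\delta<0$. We construct regular Lyapunov functions with rates tending to $\delta$.

\emph{Step 1: a small moment contracts.} Choose $\delta_1\in(\delta,-\Lambda_u)$. Then
\[
\e_k:=\limsup_{x\to0}\max_i\P_{x,i}\{|X(k)|>e^{-\delta_1k}|x|\}\longrightarrow0.
\]
For $k\ge2/p_0$, Lemma \ref{lem-basic}(a) and Jensen's inequality give $\E(|X(k)|/|x|)^{2/k}\le e^{2K/p_0}$. By the Cauchy--Schwarz inequality,
\[
\limsup_{x\to0}\E_{x,i}(|X(k)|/|x|)^{1/k}\le e^{-\delta_1}+e^{K/p_0}\sqrt{\e_k}.
\]
So there are $T\ge2/p_0$ and $r>0$ such that, with $p=1/T$,
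\begin{equation}\label{contract}
\E_\xi|X(T)|^p\le e^{-p\delta T}|x|^p\qquad\text{for }|x|\le r.
\end{equation}

\emph{Step 2: a function near the origin.} As in the classical converse theorem for moments, put
\[
u(\xi)=\int_0^Te^{p\delta t}\,\E_\xi|X(t)|^p\,\d t.
\]
By Lemma \ref{lem-basic}, $u\in\CC$ and $c|x|^p\le u\le K|x|^p$ for some $c>0$. The semigroup property gives $\frac{\d}{\d t}P_tu=P_tg$, where
\[
g(\xi)=-p\delta u(\xi)+e^{p\delta T}\E_\xi|X(T)|^p-|x|^p.
\]
Thus $u(\Xi(t))-\int_0^tg(\Xi(s))\d s$ is a martingale. By \eqref{contract}, $g\le-p\delta u$ for $|x|\le r$. So $e^{p\delta t}u(\Xi(t))$, stopped at the exit time $\tau$ from $\{|x|<r\}$, is a supermartingale, and \eqref{maximal} holds for $u$. As in part (a), the origin is stable in probability, and \eqref{R} gives $X(t)\to0$ a.s.\ from every point.

\emph{Step 3: strict decrease everywhere.} Let $a=cr^p$ and $u_1=u\wedge a$. Since $u_1(\Xi(t))\le u(\Xi(t\wedge\tau))$ and $u_1\le a$, we have $P_tu_1\le u_1$. Hence $\A u_1\le0$. On $\{u<a\}$ we also have $\A u_1\le\A u\le-p\delta u$. Define
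\[
u_2=\int_0^\infty e^{-t}P_tu_1\,\d t.
\]
This function is continuous, and $\A u_2=u_2-u_1$. Since $P_tu_1\le u_1$ and $P_tu_1\to0$, we have $u_2<u_1$ on $E_0$.

\emph{Step 4: growth at infinity.} The finite random variable $X^*=\sup_t|X(t)|$ is continuous in probability as a function of $\xi$. Indeed, Lemma \ref{lem-basic}(b) controls any bounded time interval. At a late time $X^\xi$ is small with high probability, and so are the solutions from nearby points. Stability in probability then controls the remaining times.

Consequently $X^*$ is tight over compact sets of initial points. Choose $R_k\ge r$ with $\P_\xi\{X^*>R_k\}\le2^{-k}$ for $|x|\le2^k$, and set
\[
u_3(\xi)=\sum_{k\ge1}\E_\xi\big[(X^*-R_k)^+\wedge1\big].
\]
The series converges locally uniformly, so $u_3$ is continuous. It tends to $\infty$ with $|x|$, and $u_3\le1+\log_2^+|x|$. The Markov property gives $P_tu_3\le u_3$. For $|x|\ge r$ we have $u_3\le Ku$. For $|x|<r$, Step 2 gives
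\[
u_3(\xi)=\E_\xi[u_3(\Xi(\tau));\tau<\infty]\le K\,\E_\xi[u(\Xi(\tau));\tau<\infty]\le Ku(\xi).
\]

\emph{Step 5: smoothing.} For $0<\theta<1$ put $F=u_1+\theta(u_2+u_3)\in\CC$. Let $\omega$ be a continuous cutoff with values in $[0,1]$, equal to $1$ on $[0,a/2]$ and to $0$ on $[a,\infty)$. Then $\A F\le-H$, where
\[
H=\theta(u_1-u_2)+p\delta\,u\,\omega(u)
\]
is continuous and positive on $E_0$. Lemma \ref{lem-smooth}, with $G=-H$ and $h=\theta(F\wedge H)$, gives $V$ such that
\[
(1-\theta)F\le V\le F,\qquad\op V\le-(1-\theta)H.
\]
Near the origin, $u\le F\le(1+K\theta)u$ and $H\ge p\delta u$. So $V$ is a regular Lyapunov function with rate $\delta(1-\theta)/(1+K\theta)$, where $K$ does not depend on $\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-step}]
Let $\tau$ be the first time at which one of the two solutions exceeds $\sqrt r$ in norm, or the three regimes are not all equal. Lemma \ref{lem-basic}(a) and the bound on $Q$ in (H1) give
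\[
\P\{\tau\le1\}\le Kr^{p_0/2}+Kr^{\eta/2}.
\]
Put $\Delta(t)=X^{x,i}(t)-X^{y,i}(t)$ and $R(t)=\Delta(t)-\Phi(t)(x-y)$. Up to time $\tau$, the process $R$ solves the linearized equation, forced by the differences of $b-\bar b$, $\sigma-\bar\sigma$ and $\gamma-\bar\gamma$ along the two solutions. By (H1) at radius $\sqrt r$, the pair $\Theta=(r^{-\eta/4}R,\Delta)$, stopped at $\tau$, satisfies Lemma \ref{lem-basic}(a) with a constant independent of $r$. Since $|\Theta(0)|=|x-y|$,
\[
\P\{|R(1\wedge\tau)|>r^{\eta/8}|x-y|\}\le Kr^{p_0\eta/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-adjoint}]
We use Theorem 1.1 of \citet{GK}, which states the following. Let $a(k,\omega)$ be an integrable subadditive cocycle over an ergodic measure-preserving map $T$, with finite asymptotic average $\lambda$. Then for almost every $\omega$ there are integers $n_j\to\infty$ and numbers $\theta_k\to0$ such that
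\[
|a(n_j,\omega)-a(n_j-k,T^k\omega)-\lambda k|\le k\theta_k\qquad\text{for all }j\text{ and all }k\le n_j.
\]
Apply this to $a(k)=\log\|\Phi(k)\|$, which is integrable because $\lambda>-\infty$. Writing $\Phi_{j,k}=A_{n_j-1}\cdots A_k$, we get
\[
\|\Phi_{j,k}\|\le e^{-(\lambda-\theta_k)k}\|\Phi_{j,0}\|.
\]
Choose unit vectors $v_j$ with $|\Phi_{j,0}^\top v_j|=\|\Phi_{j,0}\|$. Along a diagonal subsequence, the limits $w_k=\lim_j\Phi_{j,k}^\top v_j/\|\Phi_{j,0}\|$ exist for all $k$. They satisfy
\[
|w_0|=1,\qquad w_k=A_k^\top w_{k+1},\qquad|w_k|\le e^{-(\lambda-\theta_k)k}.
\]

Next consider the integrable subadditive cocycle
\[
a_\e(k)=\log\max\big\{\|(A_{k-1}+E_{k-1})\cdots(A_0+E_0)\|:\ \|E_j\|\le\e\text{ for all }j\big\}.
\]
By monotone convergence, its asymptotic average $\inf_k\E a_\e(k)/k$ decreases to $\lambda$ as $\e\downarrow0$. Fix $\e_0$ for which it is less than $\lambda+\varsigma/4$. If \eqref{pseudo} holds with $\e_*\le\e_0$, then $z_{k+1}=(A_k+E_k)z_k$ with $\|E_k\|\le\e_0$. By Kingman's theorem there is a finite $C=C(\omega)$, independent of the sequence and of $\e_*$, such that
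\[
|z_k|\le Ce^{(\lambda+\varsigma/4)k}|z_0|,\qquad|w_{k+1}|\le Ce^{(-\lambda+\varsigma/4)k}.
\]
Therefore
\[
|w_{k+1}\cdot z_{k+1}-w_k\cdot z_k|=|w_{k+1}\cdot(z_{k+1}-A_kz_k)|\le C^2\e_*e^{-\varsigma k/2}|z_0|.
\]
Choose $\e_*$ so that the sum of these bounds is at most $|z_0|/(2\sqrt n)$, and choose $l$ with $|w_0\cdot e_l|\ge1/\sqrt n$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-null}]
We use the $L^2$ method for absolute continuity, as in \citet{PS}. For $x\ne y$, the jumps of $\Delta=Y^x-Y^y$ have size at most $|\Delta(t-)|/2$. It\^o's formula, a second order Taylor expansion, and localization give
\[
\E|\Delta(t)|^{-n-1}\le e^{Kt}|x-y|^{-n-1}.
\]
Hence, for fixed $t$ and all $\rho>0$,
\[
\int\P\{|\Delta(t)|\le2\rho\}\,\d y\le\int1\wedge\frac{K\rho^{n+1}}{|x-y|^{n+1}}\,\d y\le K\rho^n.
\]
Let $O$ be a ball and put $\mu=\int_O\P\{Y^x(t)\in\cdot\,\}\,\d x$. By Jensen's inequality and Fubini's theorem,
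\[
\int\mu(B(v,\rho))^2\,\d v\le K\rho^n\int_O\int_O\P\{|\Delta(t)|\le2\rho\}\,\d x\,\d y\le K\rho^{2n}.
\]
The functions $\rho^{-n}\mu(B(\cdot,\rho))$ are thus bounded in $L^2$, so $\mu$ has a density.

It follows that $S_t$ preserves the class of nonnegative Borel functions that vanish almost everywhere. So does $\Pi$, by (H3) and Fubini's theorem. Iterating \eqref{ring} expresses $P_t$ as a sum of integrals of compositions of these operators, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-no}]
A \emph{tree} is a set of finite words over $\N$ that is closed under taking initial segments. Trees form a compact metric space in the product topology. A tree is \emph{well founded} if it has no infinite branch. The remaining trees form a complete analytic set \citep[Theorem 27.1]{Ke}, so the set of well-founded trees is not analytic.

In each class we construct a system that depends continuously on a tree $\mathcal T$ and has $\Lambda<0$ exactly when $\mathcal T$ is well founded. A necessary and sufficient criterion of Lyapunov type would then make the set of well-founded trees the projection of a Borel set, which is impossible.

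Choose open arcs $J_w$ of the circle, and nondegenerate closed arcs $I_w\subset J_w$, such that the arcs $J_{wk}$, $k\in\N$, are disjoint subsets of $I_w$. If $\mathcal T$ is well founded, each angle lies in $J_w$ for only finitely many $w\in\mathcal T$. Otherwise, by compactness, some angle $\vartheta_*$ lies in $I_w$ for infinitely many $w\in\mathcal T$.

Enumerate the words as $w_1,w_2,\dots$. Choose $d_j\in(0,1/2]$ and smooth functions $\varphi_j$ on the circle with $0\le\varphi_j\le d_j$ and $|\varphi_j'|\le1$, equal to $d_j$ on $I_{w_j}$ and to $0$ off $J_{w_j}$. In both constructions the angle $\vartheta$ of $X$ is constant in time.

(a) Choose $s_j\ge j\sum_{k\le j}1/d_k$ with $s_{j+1}\ge s_j+4$. Let $\omega$ be smooth with values in $[0,1]$, supported in $[0,3]$, and equal to $1$ on $[1,2]$. With $s=-\log|x|$, define
\[
b(x)=-g(s,\vartheta)x,\qquad
g=1-\sum_{j:\,w_j\in\mathcal T}\omega(s-s_j)\Big(1-d_j+\varphi_j(\vartheta)-\frac1{js_j}\Big).
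\]
Then $0<g\le1$, and the first derivatives of $g$ are bounded, so $b$ is Lipschitz. Only finitely many terms matter on a compact subset of $\R^2_0$, which gives continuity in $\mathcal T$. The equation reads $\dot s=g$.

If $\mathcal T$ is well founded, then along each ray $g\ge d_j$ on $[s_j,s_j+3]$ for all large $j$. Level $s$ is reached by time $s+O(1)+3\sum_{s_j\le s}1/d_j=s+o(s)$, so $\Lambda=-1$. Otherwise, along the ray $\vartheta_*$, crossing $[s_j+1,s_j+2]$ takes time $js_j$ for infinitely many $j$. Hence $\chi=0$ on that ray.

(b) Let $Z=Z_1=\N$. Choose positive masses $\nu_j\le1$ with $\nu_{j+1}\le\nu_j/(2j^4)$ and $\nu_j\log(1/d_j)\to0$. Put $r_j=\exp(-(j+1)/\nu_{j+1})$. Let $H\le1$ be smooth, concave and nondecreasing, with $H(u)=u$ for $u\le1/2$. A jump of type $j$ sends the radius $\rho$ to
\[
f_j=(1-a_j)\,r_jH(\rho/r_j)+a_j\rho,\qquad a_j=r_j+\varphi_j(\vartheta)1_{\{w_j\in\mathcal T\}}.
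\]
These jump maps are uniformly Lipschitz diffeomorphisms, each depending continuously on $\mathcal T$. The $j$th is the identity on $\{|x|\le r_j/2\}$. Hence $[0,0,\gamma]_r\le K\sum_{r_j<2r}\nu_j\to0$ as $r\to0$, and the system belongs to class (b). Note also that
\[
\max\{a_j\rho,\ \rho\wedge(r_j/2)\}\le f_j\le\min\{\rho,\ r_j+a_j\rho\}.
\]

Let $\mathcal T$ be well founded. Almost surely, for all large $j$ we have $a_j=r_j$ and a jump of type $j$ occurs before time $j/\nu_j$. Then
\[
|X(t)|\le r_j(1+|x|)\le e^{-t}(1+|x|)\qquad\text{for }j/\nu_j\le t\le(j+1)/\nu_{j+1}.
\]
Thus $\Lambda\le-1$.

Otherwise start on the ray $\vartheta_*$, and consider the infinitely many $j$ with $a_j\ge d_j$. Put $t_j=1/(j^2\nu_{j+1})$. With probability at least $1-2/j^2$, no jump of type greater than $j$ occurs by time $t_j$. On this event
\[
|X(t_j)|\ge\min\{|x|,\ r_{j-1}/2\}\,d_j^{\,M_j},
\]
where $M_j$ counts the jumps of type $j$ up to time $t_j$. Now $t_j^{-1}\log(1/r_{j-1})\le1/j$, and $t_j^{-1}\E M_j\log(1/d_j)=\nu_j\log(1/d_j)\to0$. So $t_j^{-1}\log|X(t_j)|\to0$ in probability along these $j$, and $\chi=0$ a.s.
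\end{proof}

\end{document}
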